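\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\mf}{\mathfrak{F}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

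\title{Global probabilistically strong weak solutions to the stochastic compressible Euler equations with nonlinear noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic Euler system on $\T$, $d\ge2$, with any adiabatic exponent $\gamma>1$ and a general Lipschitz noise of Nemytskij type. For all finite energy data with density bounded away from zero we construct infinitely many global weak solutions. They are adapted to a prescribed Wiener process, involve no Young or defect measures, and satisfy the pathwise energy inequality up to an arbitrarily small constant. Letting this constant vanish, we obtain dissipative measure-valued solutions on the given probability space, for data that may contain vacuum. This improves the existence theorem of Hofmanov\'a, Koley and Sarkar, whose solutions are measure-valued and probabilistically weak.
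\end{abstract}

\tableofcontents

\section{Introduction}

Global solutions of multidimensional inviscid fluid equations are usually obtained in one of two ways. Following DiPerna \cite{DP}, one may describe the nonlinear terms by parametrized measures. Following De Lellis and Sz\'ekelyhidi \cite{DS}, one may produce distributional solutions by convex integration. Here we bring the second method to the randomly forced \emph{barotropic Euler system} for the density $\vr$ and the momentum $m$,
\begin{align}
\D\vr+\Div m\,\D t&=0,\label{P1}\\
\D m+\Big[\Div\Big(\frac{m\otimes m}{\vr}\Big)+\nabla\vr^\gamma\Big]\D t&=G(x,\vr,m)\,\D W,\label{P2}
\end{align}
posed on $\T=\R^d/\mathbb Z^d$, $d\ge2$, with $\gamma>1$ and random initial data $(\vr_0,m_0)$. The process $W$ is a cylindrical Wiener process, and $G$ is a nonlinear Lipschitz function of $(\vr,m)$.

In one space dimension, martingale entropy solutions were constructed by Berthelin and Vovelle \cite{BV}; see also Chen, Huang and Wang \cite{CHW}. In higher dimensions, Breit, Feireisl and Hofmanov\'a \cite{BFH} found infinitely many adapted weak solutions for smooth data, up to a stopping time. Their noise is linear in $\vr$ or in $m$, so that a change of variables removes the stochastic integral. The work of Chiodaroli, Feireisl and Flandoli \cite{CFF} on the full Euler system also rests on such a transformation. For general $G$, Hofmanov\'a, Koley and Sarkar \cite[Theorem 2.14]{HKS} proved the existence of \emph{dissipative measure-valued martingale solutions} for $d=3$, $\gamma>3/2$ and $0<M_1\le\vr_0\le M_2$, and remarked that another approximation would cover all $\gamma>1$. There the probability space is part of the solution, and the stochastic term is a martingale known through its cross variations. Solutions of this kind were later obtained from a finite volume scheme \cite{CK} and for transport noise \cite{BBM}. For the incompressible equations with additive and transport noise, Gess and Lasarzik \cite{GL} have recently constructed measure-valued solutions without changing the probability space.

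We show that neither measures nor a new probability space are needed to solve \eqref{P1}--\eqref{P2}. For every $\gamma>1$, and for noise and data at least as general as those treated in \cite{HKS}, there are global weak solutions adapted to the given $W$. They satisfy the It\^o energy inequality up to any prescribed constant $\delta>0$ (Theorem~\ref{thm:weak}). The limit $\delta\to0$ gives a probabilistically strong version of the theorem of \cite{HKS}, in which the noise is a true stochastic integral and vacuum is allowed (Theorem~\ref{thm:mv}). We do not know whether $\delta=0$ is possible for weak solutions. In the deterministic case, weak solutions with an initial jump of the energy appear in Wiedemann \cite{Wi} for incompressible flows. For compressible flows, solutions without a jump were constructed for a dense set of data by Chen, Vasseur and Yu \cite{CVY} and by Boutros and Markfelder \cite{BM}.

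As in \cite{CVY}, we work with subsolutions whose Reynolds stress is positive semidefinite. The pressure is not a free variable, so we can absorb a stress error of the wrong sign only if it is small in $L^\infty$. The main difficulty is that mollification changes the nonlinear noise, and the energy bounds this change only in $L^{2\gamma/(\gamma+1)}$. Three devices overcome it.
\begin{itemize}
\item A damped linear wave equation, placed on a thin uniform background density, removes noise errors that are small in $L^q$ for a large $q$.
\item We construct a modified Euler system whose momentum flux dominates the true one and whose entropy controls the $L^q$ norm.
\item Unbounded data are split into bounded pieces. The $j$-th piece is driven by the increment of $G$ that it causes on top of the previous pieces, so the noises add up exactly.
\end{itemize}
Several other ingredients are borrowed. The use of entropy variables goes back to Godunov \cite{Go}, and Galerkin schemes in these variables to \cite{HFM}. Keeping the energy defect small by restarting is an idea from the deterministic theory, see \cite{FLY}. Concentrated building blocks come from \cite{BuVi,MS}, and continuation through a sequence of stopping times from \cite{HZZ}. Young measures in the random variable are used as in \cite{GL}.

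Section~\ref{E} fixes the setting and states the results. Subsolutions are constructed in Section~\ref{sub}. The two theorems are proved in Sections~\ref{proof1} and~\ref{proof2}.

\section{Mathematical Framework and Main Results}\label{E}

An integral sign without a domain stands for $\int_{\T}\cdot\,\D x$. Unless stated otherwise, $C$ depends only on $d$, $\gamma$, the constant $\beta$ in \eqref{G}, and the time horizon $T$.

\subsection{Analytic framework}

A \emph{state} is a vector $U=(\vr,m)\in\R^{1+d}$ with $\vr>0$, or $U=0$. We write $u=m/\vr$, $P(\vr)=\vr^\gamma/(\gamma-1)$ and
\[
E(U)=\frac{|m|^2}{2\vr}+P(\vr),\qquad e(U)=\vr+E(U),\qquad b(U)=\frac{|U|^2}{\vr},\qquad F(U)=\frac{m\otimes m}{\vr}+\vr^\gamma\I .
\]
These functions vanish at $0$, and $E=\infty$ outside the set of states. We have $|U|\le b(U)\le2e(U)$. The function $E$ is convex and lower semicontinuous, and $F$ is convex for the order of symmetric matrices. Both $E$ and $\tr F$ are positive combinations of the convex functions $|m|^2/\vr$ and $\vr^\gamma$. Hence, if a bar denotes the average with respect to a probability measure,
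\begin{equation}\label{jensen}
\overline{F(U)}\ge F(\overline U),\qquad \tr\big(\overline{F(U)}-F(\overline U)\big)\le C\big(\overline{e(U)}-e(\overline U)\big).
\end{equation}
For a matrix field $S$ we abbreviate $\Div(m,S)=(\Div m,\Div S)$.

\subsection{Stochastic framework}

Let $(\Omega,\mf,(\mf_t)_{t\ge0},\p)$ be any stochastic basis satisfying the usual conditions, and let $W=(W_k)_{k\ge1}$ be a sequence of independent $(\mf_t)$-Brownian motions. We assume that $G=(G_k):\T\times\R^{1+d}\to\ell^2(\R^d)$ is measurable and
\begin{equation}\label{G}
G(x,0)=0,\qquad |G(x,U)-G(x,U')|\le\beta|U-U'|.
\end{equation}
The first condition is implicit in \cite{HKS}, through the bound $|G|^2/\vr\le c(\vr+|m|^2/\vr)$ used there. A coefficient that satisfies \eqref{G} and may also depend progressively on $(\omega,t)$ is called \emph{admissible}. We usually omit the arguments $\omega,t,x$.

For a process $a=(a',a'')$ with values in $\R\times\ell^2$ we put $\int_0^ta\,\D\bW=\int_0^ta'\,\D s+\int_0^ta''\,\D W$. The It\^o terms of the energy balance are then
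\[
\mathcal I[U](t)=\int_0^t\Big(\int h(U)\Big)\D\bW,\qquad h(U)=\Big(\frac{|G(U)|^2}{2\vr},\ \big(u\cdot G_k(U)\big)_{k\ge1}\Big),\qquad h(0)=0 .
\]
The inequalities of Burkholder--Davis--Gundy and Gronwall give
\begin{gather}
\E\sup_{t\le T}\Big|\int_0^ta\,\D\bW\Big|^2\le C\,\E\int_0^T|a|^2\,\D t,\label{bdg}\\
\D H=a\,\D\bW,\quad |a|\le CH\qquad\Longrightarrow\qquad\E\sup_{t\le T}H^p\le C(p)\,\E H(0)^p\quad(p\ge2).\label{gron}
\end{gather}

\begin{Lemma}\label{lem:h}
For an admissible coefficient we have $|h|\le Cb$. Moreover, let $U,U',Y$ be states and $0<s\le\frac12$.
\begin{enumerate}[(a)]
\item If $\vr>0$ and $|\vr'-\vr|\le s\vr$, then $|h(U')-h(U)|\le Cs\,b(U)+Cs^{-1}|m'-m|^2/\vr$. The same holds for $m\otimes m/\vr$ in place of $h$.
\item With $g=b(U)+b(Y)-b(U+Y)\ge0$, we have $|h(U+Y)-h(U)|\le Cs\,b(U)+Cs^{-1}(b(Y)+g)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $\vr h$ is bounded by $C|U|^2$ and its increments by $C(|U|+|U'|)|U-U'|$. Young's inequality gives (a). If $\vr_Y\le s\vr$, then (b) follows from (a). Otherwise $g=\frac{\vr\vr_Y}{\vr+\vr_Y}|u-u_Y|^2\ge\frac s2\vr|u-u_Y|^2$. Thus $b(U)\le Cs^{-1}(b(Y)+g)$, and (b) follows from $|h|\le Cb$.
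\end{proof}

\subsection{Weak and measure-valued solutions}

Let $U_0=(\vr_0,m_0)$ be $\mf_0$-measurable. Both notions below refer to the given basis and the given $W$. In particular, the filtration may be the one generated by $U_0$ and $W$.

\begin{Definition}[Weak solution]
A weak solution is an adapted process $U=(\vr,m)$ with weakly continuous paths in $L^\gamma\times L^{2\gamma/(\gamma+1)}$, such that a.s.\ $\int E(U)$ is locally bounded in time and
\begin{equation}\label{weak}
U(t)=U_0-\int_0^t\Div\big(m,F(U)\big)\D s+\int_0^t\big(0,G(U)\big)\D W\quad\text{in }\mathcal D'(\T),\text{ for all }t.
\end{equation}
\end{Definition}

\begin{Definition}[Dissipative measure-valued solution]\label{def:mv}
Such a solution consists of progressively measurable families of probability measures $\cV_{t,x}$ on the set of states, of matrix-valued measures $\mu_m(t)$ on $\T$, and of vectors $a(t)\in\R\times\ell^2$, with the following properties.
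\begin{enumerate}[(a)]
\item The barycenter of $\cV$ has a weakly continuous adapted version. It satisfies \eqref{weak} with $F(U)$ replaced by $\langle\cV;F\rangle+\mu_m$ and $G(U)$ replaced by $\langle\cV;G\rangle$.
\item Put $\cE(t)=\int E(U_0)+\int_0^ta\,\D\bW$ and $\mathcal D=\cE-\int\langle\cV;E\rangle$. Then, for a.e.\ $(\omega,t)$,
\[
|\mu_m|(\T)+\Big|a-\int\langle\cV;h\rangle\Big|\le C\mathcal D .
\]
\end{enumerate}
\end{Definition}

\subsection{Statements of main results}

\begin{Theorem}\label{thm:weak}
Let $d\ge2$, $\gamma>1$, and let $G$ satisfy \eqref{G}. Assume that
\begin{equation}\label{data}
\int E(U_0)<\infty\quad\text{and}\quad\essinf_{\T}\vr_0>0\qquad\p\text{-a.s.}
\end{equation}
For every $\delta>0$ there are infinitely many weak solutions on $[0,\infty)$ such that, $\p$-a.s., the density is bounded away from zero on bounded time intervals and, for all $t\ge0$,
\begin{equation}\label{EI}
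\int E(U(t))\le\int E(U_0)+\delta+\frac12\int_0^t\!\!\int\frac{|G(U)|^2}{\vr}\,\D s+\sum_{k\ge1}\int_0^t\Big(\int u\cdot G_k(U)\Big)\D W_k .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:mv}
Let $d\ge2$, $\gamma>1$, and let $G$ satisfy \eqref{G}. Assume that $\E\big(\int E(U_0)\big)^p<\infty$ for some $p\ge2$. Then there is a dissipative measure-valued solution on $[0,\infty)$ in the sense of Definition~\ref{def:mv}, with $\E\sup_{t\le T}\cE^p<\infty$ for all $T$. Its Young measure is generated by a sequence of weak solutions.
\end{Theorem}

\begin{Remark}
Under the moment assumptions of \cite{HKS}, the solution in Theorem~\ref{thm:mv} satisfies \cite[Definition 2.11]{HKS} with
\[
M^1_E=\int_0^\cdot\langle\cV;G\rangle\,\D W,\qquad M^2_E=\int_0^\cdot a''\,\D W,\qquad \mu_e=\Big(2a'-\int\langle\cV;|G|^2/\vr\rangle\Big)\D x .
\]
The weak--strong uniqueness principle \cite[Theorem 2.16]{HKS} therefore applies to it.
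\end{Remark}

\begin{Remark}
The best possible statement would be Theorem~\ref{thm:weak} with $\delta=0$, with vacuum allowed, and with one solution in place of infinitely many. We do not prove this. Our construction spends a positive amount of energy, and it uses the lower bound on $\vr_0$ to keep the corrected density positive.
\end{Remark}

\section{Construction of Subsolutions}\label{sub}

We fix $T>0$ and $q=4d+8$. All stopping times take values in $[0,T]$. To \emph{stop} when an adapted inequality fails means to replace the current stopping time by its minimum with the first time of failure.

Let $U$ and $S$ be progressively measurable, with $S$ symmetric matrix valued. The \emph{residual} of $(U,S)$ is
\[
X(t)=U(t)-U(0)+\int_0^t\Div(m,S)\,\D s-\int_0^t(0,G(U))\,\D W .
\]

\begin{Definition}\label{def:sub}
A \emph{subsolution} $(U,S,\tau)$ consists of a stopping time $\tau$ and a pair $(U,S)$ whose residual vanishes on $[0,\tau)$. We require that $(U,S)=\sum_{j\ge0}\lambda_j(V_j,S_j)$ with deterministic weights $\lambda_j>0$ of sum one, and with progressively measurable components $V_j=(\vr_j,m_j)$, $S_j$ that satisfy a.s.\ on $[0,\tau)$:
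\begin{enumerate}[(a)]
\item $V_j$ is state valued, $S_j\ge F(V_j)$, and $\sum_j\lambda_j\sup_t\int(\vr_j+\tr S_j)<\infty$;
\item each $(V_j,S_j)$ is bounded, and the density of $V_0$ has a positive infimum;
\item each $(V_j,S_j)$ is uniformly continuous on $(I\cap[0,\tau))\times\T$ for every compact $I\subset[0,T]\setminus\mathcal N$, where $\mathcal N$ is a deterministic closed null set.
\end{enumerate}
\end{Definition}

By \eqref{jensen}, $S\ge F(U)$. The aim of this section is the following result.

\begin{Proposition}\label{prop:sub}
Assume \eqref{data} and let $p>0$. There is a number $L$ such that, for every $\ep>0$, some subsolution starting from $U_0$ satisfies $\p(\tau<T)\le p$ and, on $[0,\tau)$,
\[
\int e(U)\le L,\qquad\int\tr(S-F(U))\le\ep,\qquad\int e(U)\le\int e(U_0)+\mathcal I[U]+\ep .
\]
\end{Proposition}

\subsection{A linear corrector}

Let $J=(1-\Delta)^{-1/16}$. It is the convolution with a probability density, which we also denote by $J$, and it is compact on $L^q$. Our residuals will have the form
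\begin{equation}\label{X}
X(t)=\int_0^tf\,\D s+\int_0^t(0,\xi)\,\D W+\sum_lX_l\,1_{t\ge t_l},
\end{equation}
with deterministic times $t_l>0$ and $\mf_{t_l}$-measurable $X_l$. For $\nu\ge1$ we set, with $L^q$ norms in $(t,x)$,
\[
\|X\|_\nu=\nu\|Jf\|_{L^q}+\|J\xi\|_{L^q(\ell^2)}+\nu\sum_l\|X_l\|_{C^1}.
\]

\begin{Lemma}\label{lem:cor}
For every $p>0$ there is a constant $C_p\ge1$, independent of $\nu$, with the following property. Let the residual of $(U,S)$ have the form \eqref{X} on $[0,\tau)$, and let $\theta>0$. Then there are adapted fields $Z=(\sigma,z)$ and $S_Z=S_Z^\top$ with $Z(0)=0$, continuous in $(t,x)$ for $t\notin\{t_l\}$, and a stopping time $\tau'\le\tau$, such that
\[
\p(\tau'<\tau)\le p+\p(\|X\|_\nu>\theta).
\]
On $[0,\tau')$ the residual of $(U+Z,S+S_Z)$ vanishes and $\nu|\sigma|+|z|+\nu^{-1}|S_Z|\le C_p\theta$.
\end{Lemma}

\begin{proof}
We cut $X$ off at $\tau$, or just before its running norm exceeds $\theta$ if that happens earlier, and stop there. Thus we may assume $\|X\|_\nu\le\theta$. Let $\Lambda=(-\Delta)^{1/2}$. For a vector field $f$ of mean zero and $g=\Delta^{-1}f$, the symmetric field $\mathcal Rf=\nabla g+\nabla g^\top-\nabla^2\Delta^{-1}\Div g$ has divergence $f$. Put $S_Z=\nu^2\sigma\I+2\nu\mathcal R\Lambda z$ and consider
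\begin{equation}\label{Z}
\D Z+\Div(z,S_Z)\,\D t=\big(0,G(U+Z)-G(U)\big)\D W-\D X,\qquad Z(0)=0 .
\end{equation}
This equation says precisely that the new residual vanishes.

In the variables $\tilde Z=(\nu\sigma,z)$ the linear part generates a semigroup $\mathcal T(t)$ with symbol $\exp(\nu t|k|M(k/|k|))$. The matrix $M$ is smooth on the sphere and has the eigenvalues $-1$ and $-2$. By the Mikhlin multiplier theorem, $\mathcal T(t)$ is bounded on $L^q$ and $\|\mathcal T(t)\|_{L^q\to H^{3/8,q}}\le Ct^{-3/8}$ for $t\le T$, uniformly in $\nu\ge1$. Since $\frac38<\frac12-\frac1q$, the factorization method \cite{Br} shows that stochastic convolutions are continuous in $H^{1/4,q}$, with
\[
\E\sup_{s\le t}\Big\|\int_0^s\mathcal T(s-s')\xi\,\D W(s')\Big\|^q_{H^{1/4,q}}\le C\,\E\int_0^t\|J\xi\|^q_{L^q(\ell^2)}\,\D s .
\]
The convolutions with $f$ and with the jumps are bounded by $C\theta$ in $H^{1/4,q}$. Since $|G(U+Z)-G(U)|\le\beta|\tilde Z|$, Picard iteration and Gronwall's lemma give a solution of \eqref{Z} with $\E\sup_t\|\tilde Z\|^q_{H^{1/4,q}}\le C\theta^q$. It is c\`adl\`ag in $H^{1/4,q}$ and jumps only at the times $t_l$. The operator $\mathcal R\Lambda$ is bounded on $H^{1/4,q}$, and $H^{1/4,q}\subset C(\T)$. Chebyshev's inequality finishes the proof.
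\end{proof}

\subsection{A modified Euler system}

Let $n=q+1$ and $0<\alpha\le1$. We define
\[
\Xi=\frac{|m|^2}{2\vr}+\gamma P(\vr),\qquad\eta=e+\alpha\big(\Xi^n+\vr\log\vr+1\big).
\]
Then $\alpha(1+\vr+\Xi^n+b^n)\le C(\eta-e)$. We write
\begin{gather*}
\eta(U'|U)=\eta(U')-\eta(U)-\nabla\eta(U)\cdot(U'-U),\\
h_\eta=\Big(\frac12\sum_k\nabla^2_m\eta\,G_k\cdot G_k,\ (\nabla_m\eta\cdot G_k)_k\Big).
\end{gather*}

\begin{Lemma}\label{lem:eta}
The map $\nabla\eta$ is a diffeomorphism of $\{\vr>0\}$ onto $\R^{1+d}$. Moreover:
\begin{enumerate}[(a)]
\item There is a smooth symmetric matrix function $F_\eta$ on $\{\vr>0\}$ such that
\[
F\le F_\eta\le F+C(\eta-e)\I,\qquad\int\nabla\eta(U)\cdot\Div\big(m,F_\eta(U)\big)=0
\]
for all smooth fields $U$ with $\vr>0$.
\item For every admissible coefficient, $|h_\eta-h|\le C(\eta-e)$.
\item Fix $\alpha$. If $\eta(U)$ and $\eta(U')$ stay bounded and $\eta(U'|U)\to0$, then $|U'-U|+|h(U')-h(U)|\to0$, uniformly over admissible coefficients.
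\end{enumerate}
\end{Lemma}

\begin{proof}
Write a variation of $U$ as $(\delta\vr,\,u\,\delta\vr+\vr\,\delta u)$. In these coordinates the Hessian of $\eta$ is
\begin{equation}\label{hess}
A\,\delta\vr^2+B\vr|\delta u|^2+c\,(\ell\,\delta\vr+\vr u\cdot\delta u)^2,
\end{equation}
where
\begin{gather*}
A=(1+\alpha n\gamma\,\Xi^{n-1})P''+\frac\alpha\vr,\qquad B=1+\alpha n\Xi^{n-1},\\
c=\alpha n(n-1)\Xi^{n-2},\qquad\ell=\gamma P'+\frac{|u|^2}2 .
\end{gather*}
It is positive definite. For each $w$, the function $\eta(U)-w\cdot U$ attains its minimum, and the logarithmic term excludes $U=0$ as the minimizer. So $\nabla\eta$ is a diffeomorphism, with inverse $\nabla\Psi$ where $\Psi=\eta^*$. We write $\nabla\eta=w=(w_0,v)$, so that $v=Bu$.

(a) For bounded $v$ and small $\vr$, the difference $w_0-\alpha\log\vr$ is a smooth function of $(\vr,\vr^{\gamma-1},v)$. Hence $U$ and all its derivatives in $w$ are $O(\exp(w_0/\alpha))$ as $w_0\to-\infty$, locally uniformly in $v$. We may therefore define
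\[
\Theta(w)=\int_{-\infty}^{w_0}\nabla_v\Psi(s,v)\,\D s,\qquad F_\eta=\nabla_v\Theta=\int_{-\infty}^{w_0}\nabla_v^2\Psi(s,v)\,\D s .
\]
As $\partial_{w_0}\Theta=m$, we get $\int w\cdot\Div(m,F_\eta)=-\int\Div\Theta(w)=0$.

To compare $F_\eta$ with $F$, we fix $v$ and a unit vector $\zeta$, and parametrize the line $v=\mathrm{const}$ by $\vr$. Direct differentiation gives
\[
\partial_{w_0}\big(F_\eta\zeta\cdot\zeta-(m\cdot\zeta)^2/\vr\big)=\nabla^2\Psi\,\phi\cdot\phi,\qquad\phi=(-u\cdot\zeta,\zeta).
\]
The covector $\phi$ acts on a variation as $\vr\,\zeta\cdot\delta u$. Put $\mathsf x=c\ell^2/A$, $\mathsf y=c\vr|u|^2/B$ and $\mathsf y_\zeta=c\vr(u\cdot\zeta)^2/B$. The form \eqref{hess} is a rank one perturbation of a diagonal form, and inverting it we find
\[
\nabla^2\Psi\,\phi\cdot\phi=\frac\vr B\,\frac{1+\mathsf x+\mathsf y-\mathsf y_\zeta}{1+\mathsf x+\mathsf y},\qquad\partial_{w_0}\vr=\frac1A\,\frac{1+\mathsf y}{1+\mathsf x+\mathsf y}.
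\]
Since $(\vr^\gamma)'=\vr P''$, it follows that
\[
\frac{\D}{\D\vr}(F_\eta-F)\zeta\cdot\zeta=\frac{\vr A}{B}\,\frac{1+\mathsf x+\mathsf y-\mathsf y_\zeta}{1+\mathsf y}-\vr P''.
\]
Because $0\le\mathsf y_\zeta\le\mathsf y$, this derivative lies between
\[
\frac{\vr\,\big[A-BP''+c(\ell^2-\vr P''|u|^2)\big]}{B(1+\mathsf y)}\qquad\text{and}\qquad\frac{\vr\,[A-BP''+c\ell^2]}{B}.
\]
The lower bound is nonnegative, since $A\ge BP''$ and $\ell^2\ge2\gamma P'|u|^2\ge\vr P''|u|^2$. The upper bound is at most $\alpha+C\alpha\Xi^n/\vr$, since $\vr^2P''+\vr\ell\le C\Xi$.

Next we differentiate $\Xi=\vr|v|^2/(2B^2)+\gamma P$ along the line. Using $0\le\D\log B/\D\log\Xi\le n-1$, we obtain $\D\log\vr\le(2n-1)\,\D\log\Xi$. Finally, $F_\eta-F\to0$ as $\vr\to0$. Integration in $\vr$ yields $0\le F_\eta-F\le C\alpha(\vr+\Xi^n)\I$.

(b) We have $\nabla_m\eta=Bu$ and $\nabla^2_m\eta=B\vr^{-1}\I+c\,u\otimes u$. Hence $|h_\eta-h|\le C\alpha\Xi^{n-1}b\le C(\eta-e)$.

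(c) Write $\Xi'=\Xi(U')$. By convexity of $\Xi$ and of $\vr\log\vr$,
\[
\eta(U'|U)\ge\tfrac12\vr'|u'-u|^2+P(\vr'|\vr)+\alpha\big[\Xi'^n-\Xi^n-n\Xi^{n-1}(\Xi'-\Xi)\big].
\]
So $\vr'|u'-u|^2$, $\vr'-\vr$ and $\Xi'-\Xi$ tend to zero. Along a subsequence, $b(U)$ and $b(U')$ therefore have a common limit. If it is zero, we are done. Otherwise, $(\vr'/\vr)b(U)=\vr'(1+|u|^2)=b(U')+o(1)$ shows that $\vr'/\vr\to1$. Then $|m'-m|^2/\vr\to0$, and Lemma~\ref{lem:h}(a) applies.
\end{proof}

\subsection{Elementary initial data}

We call a datum \emph{elementary} if it has the form $Y=\sum_Q\vr_Q(1,u_Q)1_{A_Q}$, where:
\begin{itemize}
\item $Q$ runs through the dyadic cubes of a deterministic generation;
\item $\vr_Q\ge0$ and $u_Q$ are bounded $\mf_0$-measurable random variables;
\item $A_Q$ is an $\mf_0\otimes\mathcal B(\T)$-measurable random subset of a deterministic compact set $Q'$ in the interior of $Q$.
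\end{itemize}
We put $\bar e(Y)=\sum_Q|Q|\,e(\vr_Q,\vr_Qu_Q)$.

\begin{Lemma}\label{lem:split}
Let $U$ be $\mf_0$-measurable with finite energy, and let $\ep>0$. There is an elementary $Y$ such that $\bar e(Y)\le\int e(U)$, the difference $U-Y$ has finite energy, and $\p\big(\int e(U-Y)>\ep\big)\le\ep$.
\end{Lemma}

\begin{proof}
Let $0<s\le\frac12$. Denote by $U^Q=(\vr^Q,m^Q)$ the mean of $U$ over $Q$, and by $Q'$ the concentric cube shrunk by the factor $1-s$. If $\vr^Q\ge s$ and $|U^Q|\le1/s$, we set
\[
\vr_Q(1,u_Q)=(1-s)U^Q,\qquad A_Q=\{x\in Q':|U(x)-U^Q|\le s^4\}.
\]
Otherwise we set $\vr_Q=0$, $u_Q=0$ and $A_Q=\emptyset$. Jensen's inequality gives $\bar e(Y)\le\int e(U)$.

On $A_Q$ we have $|U-Y-sU^Q|\le s^4$, and hence $e(U-Y)\le Cs\,e(U^Q)$. Elsewhere $U-Y=U$. By Lebesgue's differentiation theorem, the measure of $\{\vr>0\}\setminus\bigcup A_Q$ tends to zero a.s.\ if first the generation tends to infinity and then $s\to0$. The claim follows.
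\end{proof}

In the next lemma, the residual and $h$ refer to the given admissible coefficient.

\begin{Lemma}\label{lem:piece}
Let $G$ be admissible, $Y$ elementary and $\ep>0$. There are a number $t_*\in(0,\ep)$, a progressively measurable pair $(V,S)$ with $V(0)=Y$, and a process $H=\bar e(Y)+\ep+\int_0^\cdot a\,\D\bW$ with the following properties, where $\Gamma=H-\int e(V)$.
\begin{enumerate}[(a)]
\item Almost surely, $(V,S)$ is bounded on $[0,T]\times\T$ and continuous for $t\notin\{0,t_*\}$, and
\[
S\ge F(V),\qquad\Gamma\ge0,\qquad\int\tr(S-F(V))\le C\Gamma,\qquad|a|\le CH .
\]
\item The residual $X$ has the form \eqref{X} with one jump, at $t_*$. With probability at least $1-\ep$,
\[
\|X\|_1\le\ep,\qquad\Big\|\Big(\big|a-\textstyle\int h(V)\big|-C\Gamma\Big)_+\Big\|_{L^2(0,T)}\le\ep .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
\noindent{\bf Step 1: initial layer.} Let $\phi$ be an even smooth probability density on $\R^d$, supported in a ball $\{|y|\le r\}$ with $r^2\bar e(Y)\le\ep$. Let $\chi_Q$ be a smooth function with values in $[0,1]$, supported in the interior of $Q$ and equal to $1$ near $Q'$. For $0\le t<t_*$ we put
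\begin{align*}
V&=\sum_Q\vr_Q\int_{\R^d}(1,u_Q+y)\,1_{A_Q}\big(x-t(u_Q+y)\big)\phi(y)\,\D y,\\
S&=\sum_Q\vr_Q\int_{\R^d}(u_Q+y)^{\otimes2}\,1_{A_Q}\big(x-t(u_Q+y)\big)\phi(y)\,\D y+\sum_Q\vr_Q^\gamma\chi_Q\I=:S_{\rm kin}+\pi\I,
\end{align*}
and $a=0$. If $t_*$ is small, the $Q$-th summand of $V$ is supported in $\{\chi_Q=1\}$ and has density at most $\vr_Q$. Thus $\pi\ge\vr_V^\gamma$, while $S_{\rm kin}\ge m_V\otimes m_V/\vr_V$ by convexity. Also
\[
\int\Big(\vr_V+\frac12\tr S_{\rm kin}+\frac{\pi}{\gamma-1}\Big)\le\bar e(Y)+\frac\ep2 .
\]
This proves (a) on $[0,t_*)$. The residual has $f=(0,\nabla\pi)$ and $\xi=-G(V)$. These fields and $h(V)$ are bounded independently of $t_*$. We fix $t_*$ so small that the layer contributes at most $\ep/4$ to each quantity in (b).

\medskip\noindent{\bf Step 2: Galerkin scheme.} The field $V(t_*-)$ is smooth. Its derivatives and its velocity have deterministic bounds. We fix $\theta\in(0,\ep/4)$ and $\alpha$ so small that $V_*=V(t_*-)+(\theta,0)$ satisfies $\int\eta(V_*)\le\bar e(Y)+3\ep/4$.

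Let $\mathcal X_N$ be the space of $\R^{1+d}$-valued trigonometric polynomials of degree at most $N$ in each variable, and $\Pi_N$ the orthogonal projection onto it. Let $K_N\ge0$ be the Fej\'er kernel, so that $K_N*\Pi_NU=K_N*U$. Choose $\kappa_N\to\infty$ with $\kappa_N\|J-K_N*J\|_{L^1}\to0$. We look for $U_N=\nabla\Psi(w)$, with $w(t)\in\mathcal X_N$ and $w(t_*)=\Pi_N\nabla\eta(V_*)$, that solves
\begin{equation}\label{gal}
\D\Pi_NU_N+\Pi_N\Div\big(m_N,F_\eta(U_N)\big)\D t=-\kappa_N(\Pi_NU_N-K_N*U_N)\,\D t+\Pi_N(0,G(U_N))\,\D W .
\end{equation}
As $N\to\infty$, both $U_N(t_*)$ and $K_N*U_N(t_*)$ converge to $V_*$ in $C^1$, uniformly in $\omega$. We only consider large $N$.

The map $w\mapsto\Pi_NU_N$ is the gradient of the function $\int\Psi(w)$ on $\mathcal X_N$, whose Hessian is positive definite. So it is a diffeomorphism onto an open set, on which \eqref{gal} is an SDE with locally Lipschitz coefficients. As a function of $\Pi_NU_N$, the entropy $\int\eta(U_N)$ is the Legendre transform of $\int\Psi(w)$. Its gradient is $w$. Its Hessian in a direction $\Pi_N\varphi$ equals
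\[
\sup_{\psi\in\mathcal X_N}\int\big(2\varphi\cdot\psi-\nabla^2\Psi(w)\psi\cdot\psi\big)\le\int\nabla^2\eta(U_N)\varphi\cdot\varphi .
\]
For $t\ge t_*$ we set
\[
V=K_N*U_N,\qquad S=K_N*F_\eta(U_N),\qquad a=\int h_\eta(U_N).
\]
It\^o's formula and Lemma~\ref{lem:eta}(a) give
\begin{equation}\label{ent}
\int\eta(U_N(t))+\kappa_N\int_{t_*}^tD_N\,\D s\le H(t),
\end{equation}
where
\[
D_N=\int w\cdot(U_N-V)=\int\eta(V|U_N)+\iint K_N(y)\,\eta\big(U_N(x-y)\,|\,V(x)\big)\,\D y\,\D x .
\]
By Lemma~\ref{lem:eta}(b) and \eqref{ent}, $|a|\le CH$. Hence $\E\sup H^2$ is bounded uniformly in $N$, by \eqref{gron}.

The solution does not explode. Indeed, the mass of $U_N$ is constant and positive. As long as $\int\eta(U_N)\le R$, there is therefore a set of measure at least $c(R)>0$ on which $U_N$ lies in a fixed compact subset of $\{\vr>0\}$. On this set $w$ is bounded. A nonzero trigonometric polynomial vanishes only on a null set, so compactness of the unit sphere of $\mathcal X_N$ shows that $w$ stays bounded in $\mathcal X_N$.

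By Jensen's inequality and \eqref{ent}, $\Gamma$ dominates the sum of the two nonnegative quantities $\int(\eta-e)(U_N)$ and $\int e(U_N)-\int e(V)$. Now (a) follows from Lemma~\ref{lem:eta}(a) and \eqref{jensen}. Moreover, Lemma~\ref{lem:eta}(b) gives
\begin{equation}\label{ah}
\Big|a-\int h(V)\Big|\le C\Gamma+\int|h(U_N)-h(V)| .
\end{equation}

\medskip\noindent{\bf Step 3: the errors as $N\to\infty$.} In this step all Lebesgue spaces are over $\Omega\times(t_*,T)\times\T$. By \eqref{ent} and convexity, $b(U_N)$ and $b(V)$ are bounded in $L^{q+1}$, and $\E\int_{t_*}^TD_N\,\D t\to0$. Lemma~\ref{lem:eta}(c) and uniform integrability show that
\[
h(U_N)-h(V)\to0\ \text{ in }L^2,\qquad\int_{\T}K_N(y)|U_N(x-y)-V(x)|\,\D y\to0\ \text{ in }L^1 .
\]
The first limit takes care of \eqref{ah}.

The jump of the residual at $t_*$ tends to $(\theta,0)$ in $C^1$. Convolving \eqref{gal} with $K_N$, we find for $t>t_*$
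\[
f=-\kappa_N(V-K_N*V),\qquad\xi=K_N*G(U_N)-G(V).
\]
We have $Jf\to0$ in $L^q$ by the choice of $\kappa_N$. Next,
\[
|\xi(x)|\le\int_{\T}K_N(y)\Big(\beta|U_N(x-y)-V(x)|+\big|G(x-y,V(x))-G(x,V(x))\big|\Big)\D y .
\]
The first term tends to zero in $L^1$. The second is at most $2\beta|V|$, so its integral over $\{|V|>R\}$ is uniformly small for large $R$. Its integral over $\{|V|\le R\}$ tends to zero, by continuity of translations for the Bochner integrable map $x\mapsto G(x,\cdot)\in C(\overline{B_R};\ell^2)$. So $\xi\to0$ in $L^1$. Being bounded in $L^{q+1}$, it also tends to zero in $L^q$. Thus (b) holds for $N$ large.
\end{proof}

\subsection{General initial data}

\begin{Lemma}\label{lem:sum}
Let $L\ge1$ and $0<\ep<1$. Assume \eqref{data} and $\int e(U_0)\le L$. There is a subsolution starting from $U_0$, with weights depending only on $L$ and $\ep$, such that $\p(\tau<T)\le\ep$. There is also a process $H$ with $\D H=a\,\D\bW$ and $|a|\le CH$, such that on $[0,\tau)$ the gap $\Gamma=H-\int e(U)$ is nonnegative and uniformly continuous, $\Gamma(0)\le\ep$, and
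\[
\int\tr(S-F(U))\le C\Gamma,\qquad\Big|a-\int h(U)\Big|\le C\sqrt{H\Gamma}+r,\qquad\|r\|_{L^2(0,\tau)}\le\ep .
\]
\end{Lemma}

\begin{proof}
It suffices to prove the claim for small $\ep$, with $C\ep$ in place of $\ep$. Choose weights with $\lambda_1^{1-\gamma}\le1+\ep/L$. With $C_\ep$ from Lemma~\ref{lem:cor}, put $\nu=2C_\ep(1+\beta T^{1/q})$. Let $\theta\in(0,\lambda_0]$ be so small that $\theta\le(\ep/L)\essinf\vr_0$ with probability at least $1-\ep$. One more smallness condition on $\theta$, in terms of $\nu$ and $\ep$, appears in Step 2.

\medskip\noindent{\bf Step 1: the pieces.} We apply Lemma~\ref{lem:split} to $U_0-(\theta,0)$ and then to the successive remainders, and use $\lambda e(U/\lambda)\le\lambda^{1-\gamma}e(U)$ for $\lambda\le1$. Outside an $\mf_0$-measurable event of probability $2\ep$, this gives elementary data $Y_j$ with
\[
U_0=(\theta,0)+\sum_{j\ge1}\lambda_jY_j,\qquad\lambda_1\bar e(Y_1)\le\int e(U_0)+C\ep,\qquad\lambda_j\bar e(Y_j)\le2^{-j}\ep^2\quad(j\ge2).
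\]
On the exceptional event we put $\tau=0$ and set all $\vr_Q$ equal to zero.

We define $(V_j,S_j,H_j,a_j,\Gamma_j)$ for $j=1,2,\dots$ successively by Lemma~\ref{lem:piece}. The datum is $Y_j$, the accuracy is $2^{-j}\min\{\ep^2,\theta/\nu\}$, and the coefficient is
\[
G^j(V)=\lambda_j^{-1}\Big[G\Big(\sum_{1\le i<j}\lambda_iV_i+\lambda_jV\Big)-G\Big(\sum_{1\le i<j}\lambda_iV_i\Big)\Big].
\]
It is admissible with the same $\beta$. By \eqref{gron}, $\E\sum_{j\ge2}\lambda_j\sup_tH_j\le C\ep^2$. So the series $(U^\flat,S^\flat)=\sum_{j\ge1}\lambda_j(V_j,S_j)$ converges a.s.\ in $L^1(\T)$, uniformly in time. Stopping at the cost of probability $C\ep$, we may assume $\sum_{j\ge2}\lambda_jH_j\le\ep$. The noises telescope:
\[
\sum_{j\ge1}\lambda_jG^j(V_j)=G(U^\flat).
\]

\medskip\noindent{\bf Step 2: the background.} Adding $(\theta,0)$ to $U^\flat$ changes the noise by at most $\beta\theta$. With probability at least $1-\ep$, the residual of $(U^\flat+(\theta,0),S^\flat)$ therefore satisfies $\|X\|_\nu\le(1+\beta T^{1/q})\theta$. After stopping, Lemma~\ref{lem:cor} provides a corrector with $|\sigma|\le\theta/2$, $|z|\le\nu\theta$ and $|S_Z|\le\nu^2\theta$. We put
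\[
\lambda_0V_0=(\theta,0)+Z,\qquad\lambda_0S_0=S_Z+C\nu^2\theta\,\I .
\]
Since $\theta\le\lambda_0$, we have $S_0\ge F(V_0)$ for a suitable $C$. Hence $(U,S)=\sum_{j\ge0}\lambda_j(V_j,S_j)$ is a subsolution. The set $\mathcal N$ consists of $0$ and the times $t_*$ of the pieces, which tend to $0$. Requiring $\nu^2\theta\le\ep$, we obtain
\[
\sum_{j\ne1}\lambda_j\int\big(e(V_j)+\tr S_j\big)\le C_0\ep .
\]

\medskip\noindent{\bf Step 3: the estimates.} Let $H=\lambda_1H_1+2C_0\ep$ and $a=\lambda_1a_1$. Then $\Gamma(0)\le C\ep$ and
\[
\Gamma\ge\lambda_1\Gamma_1+\Big(\sum_{j\ge0}\lambda_j\int e(V_j)-\int e(U)\Big)+C_0\ep ,
\]
where all three terms are nonnegative. The bound on $\int\tr(S-F(U))$ follows from Lemma~\ref{lem:piece}(a) and \eqref{jensen}.

The function $h$ associated with $G^1$ is $\lambda_1^{-1}h(\lambda_1\,\cdot)$. After one more stopping, Lemma~\ref{lem:piece}(b) thus gives $|a-\int h(\lambda_1V_1)|\le C\Gamma+r$ with $\|r\|_{L^2(0,\tau)}\le\ep$. We apply Lemma~\ref{lem:h}(b) to $\lambda_1V_1$ and $Y=U-\lambda_1V_1$. By convexity $\int(b(Y)+g)\le C\Gamma$, so that
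\[
\int|h(U)-h(\lambda_1V_1)|\le CsH+Cs^{-1}\Gamma .
\]
The choice $s=\frac12\sqrt{\Gamma/H}$ gives the stated bound on $a$.

Finally, the jumps of $Z$ cancel those of $U^\flat$, so $U$ is uniformly continuous on $[0,\tau)$ with values in $L^1$. Its density is at least $\theta/2$. The functions $e(U(t))\le\sum_j\lambda_je(V_j(t))$ are uniformly integrable, because each term is bounded and the series converges in $L^1$ uniformly in $t$. By Vitali's theorem, $\Gamma$ is uniformly continuous.
\end{proof}

The gap $\Gamma$ may grow. Whenever it does, we discard it and start again.

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Choose $L_0$ with $\p(\int e(U_0)>L_0)\le p/4$, and put $\tau=0$ on this event. By \eqref{gron} there is $L>L_0+1$ such that every process with $\D\bar H=a\,\D\bW$, $|a|\le C\bar H$ and $\bar H(0)\le L_0+1$ stays below $L$ with probability at least $1-p/4$. Let $0<2\ep_2\le\ep_1<1$.

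We apply Lemma~\ref{lem:sum} with accuracy $\ep_2$. By uniform continuity there is a finite deterministic grid such that, with probability at least $1-\ep_2$, the gap $\Gamma$ oscillates by less than $\ep_1$ between consecutive grid points. We stop if $\Gamma$ reaches $2\ep_1$. At the first grid point before $\tau$ at which $\Gamma\ge\ep_1$, we \emph{restart}: we repeat the construction on the shifted basis, with the current value of $U$ as datum. This datum satisfies \eqref{data}.

Let $H$ and $a$ denote the concatenated processes, and put $\bar H=H(0)+\int_0^\cdot a\,\D\bW$. We also stop when $\bar H$ reaches $L$. At each restart $H$ drops by at least $\ep_1-\ep_2\ge\ep_1/2$. After $i$ restarts we thus have
\[
0\le\int e(U)\le H\le\bar H-i\ep_1/2 .
\]
So Lemma~\ref{lem:sum} remains applicable, and it is used at most $i_*=2L/\ep_1+1$ times. The weights are always the same, and the restart times take finitely many values. The concatenation is therefore a subsolution, with $\p(\tau<T)\le p/2+2i_*\ep_2$. On $[0,\tau)$ we have $\int\tr(S-F(U))\le C\ep_1$ and
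\[
\int e(U)\le\bar H\le\int e(U_0)+\ep_2+\mathcal I[U]+\int_0^\cdot\Big(a-\int h(U)\Big)\D\bW .
\]
The last integrand has $L^2(0,\tau)$ norm at most $C\sqrt{L\ep_1}+i_*\ep_2$. We choose first $\ep_1$ and then $\ep_2$ small, and stop when the last integral exceeds $\ep/2$. The proposition follows from \eqref{bdg}.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}\label{proof1}

We remove the stress $S-F(U)$ by adding thin shear layers. They are small in $L^1$, so their effect on the noise can be absorbed by Lemma~\ref{lem:cor}. To a subsolution we attach
\begin{gather*}
D=\E\int_0^\tau\!\!\int\tr(S-F(U))\,\D t,\\
\cE=\int\Big[e(U)+\frac12\tr(S-F(U))\Big]=\int\Big[\vr+\frac12\tr S+\Big(\frac1{\gamma-1}-\frac d2\Big)\vr^\gamma\Big].
\end{gather*}

\subsection{The perturbation step}

\begin{Proposition}\label{prop:step}
Let $(U,S,\tau)$ be a subsolution with $\cE\le L$ on $[0,\tau)$ for some number $L$, and let $\ep>0$. There is a subsolution $(U',S',\tau')$ with the same initial value, such that $\tau'\le\tau$, $\p(\tau'<\tau)\le\ep$ and
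\begin{gather*}
|\vr'-\vr|\le\ep\vr,\qquad|\cE'-\cE|\le\ep\qquad\text{on }[0,\tau'),\\
D'\le\Big(1-\frac1{4d}\Big)D+\ep,\qquad\E\int_0^{\tau'}\!\!\int\frac{|m'-m|^2}{\vr}\,\D t\le2D+\ep .
\end{gather*}
\end{Proposition}

\begin{proof}
It suffices to obtain these bounds with $C\ep$ in place of $\ep$, where $C$ may now depend on $L$.

\medskip\noindent{\bf Step 1: regrouping.} For an integer $j_0$ put
\[
2\lambda=\sum_{j\le j_0}\lambda_j,\qquad(V,S_V)=\frac1{2\lambda}\sum_{j\le j_0}\lambda_j(V_j,S_j),\qquad R=S_V-F(V)\ge0 .
\]
As $j_0\to\infty$, we have $\lambda\to\frac12$ and $(V,S_V)\to(U,S)$ a.e. By Fatou's lemma we can fix $j_0$ so that $\lambda\ge\frac14$ and
\begin{equation}\label{fatou}
\E\int_0^\tau\!\!\int\lambda^2\,\frac{\vr_V}{\vr}\,\tr R\,\D t\ge\frac D4-\ep .
\end{equation}
Here $\vr_V\le2\vr$, so the spatial integral is at most $C$. We replace the components with $j\le j_0$ by two copies of $(V,S_V)$, each of weight $\lambda$. One copy will carry the shear layers and the other the corrector. For a large number $M$ we stop, at the cost of probability $\ep$, so that $|V|+|S_V|+1/\vr_V\le M$.

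\medskip\noindent{\bf Step 2: shear layers.} Let $\psi$ be smooth and $1$-periodic on $\R$, with
\[
\int_0^1\psi=0,\qquad\int_0^1\psi^2=1,\qquad\int_0^1|\psi|\le\ep_1 .
\]
The number $\ep_1$ depends only on $M$, $L$ and $\ep$, and is specified in Step 4.

Take a finite union $I$ of compact intervals in $(0,T)\setminus\mathcal N$, and divide $I\times\T$ into small cells $[t_l,t_l']\times Q$. On a cell, let $\bar\vr,\bar u,\bar R$ be the values of $\vr_V,u_V,R$ at time $t_l$ at the center of $Q$. Let $\bar r\ge\tr\bar R/d$ be the largest eigenvalue of $\bar R$, $\zeta$ a corresponding unit eigenvector and $\zeta^\perp$ a unit vector orthogonal to $\zeta$, all chosen $\mf_{t_l}$-measurable. Let $0\le\chi\le1$ be a deterministic smooth cutoff supported inside the cell. With $\psi_\mu=\psi\big(\mu\,\zeta^\perp\cdot(x-t\bar u)\big)$ we define, on the cell,
\[
w=\chi\sqrt{\bar r\bar\vr}\;\psi_\mu\,\zeta,\qquad\Sigma=\bar u\otimes w+w\otimes\bar u+\chi^2\bar r(\psi_\mu^2-1)\,\zeta\otimes\zeta .
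\]
Both fields are zero outside the cells, and on cells that begin at or after the stopping time. A computation gives
\begin{multline*}
S_V+\Sigma-F\big(V+(0,w)\big)=\big(\bar R-\chi^2\bar r\,\zeta\otimes\zeta\big)+(R-\bar R)\\
+(\bar u-u_V)\otimes w+w\otimes(\bar u-u_V)+\big(\bar\vr^{-1}-\vr_V^{-1}\big)w\otimes w .
\end{multline*}
The first bracket is nonnegative. The other terms are small if $(V,S_V)$ is close to its frozen value, in terms of $M$ and $\sup|\psi|$.

We choose $I$ of almost full measure, then the cells small, and then the cutoffs equal to $1$ outside a set of small measure. We stop when $(V,S_V)$ deviates too much from its frozen value. By Definition~\ref{def:sub}(c) this costs probability at most $\ep$. We obtain a stopping time $\tau_1$, independent of $\mu$, such that
\begin{equation}\label{psd}
S_V+\Sigma+\ep\I\ge F\big(V+(0,w)\big)\quad\text{on }[0,\tau_1)
\end{equation}
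and, by \eqref{fatou},
\begin{equation}\label{gain}
g:=\E\int_0^{\tau_1}\!\!\int\lambda^2\chi^2\,\frac{\bar r\bar\vr}{\vr}\,\D t\ge\frac D{4d}-C\ep .
\end{equation}
Put $U^*=U+\lambda(0,w)$ and $S^*=S+\lambda(\Sigma+\ep\I)$. Then $S^*\ge F(U^*)$ by \eqref{psd} and \eqref{jensen}.

\medskip\noindent{\bf Step 3: the limit $\mu\to\infty$.} The functions $\psi_\mu$ and $\psi_\mu^2-1$ are bounded and tend weakly to zero in $x$, for every $(\omega,t)$. Integration by parts shows that $\int\tr\Sigma\to0$ uniformly in $(\omega,t)$. Since $\tr F(U^*)-\tr F(U)=2\lambda u\cdot w+\lambda^2|w|^2/\vr$, dominated convergence gives
\begin{equation}\label{lim}
\E\int_0^{\tau_1}\!\!\int\frac{\lambda^2|w|^2}{\vr}\,\D t\to g,\qquad\limsup_{\mu\to\infty}\E\int_0^{\tau_1}\!\!\int\tr(S^*-F(U^*))\,\D t\le D-g+C\ep .
\end{equation}
In particular, $g\le D+C\ep$.

On $[0,\tau_1)$ the residual of $(U^*,S^*)$ has no jumps, and
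\[
f=\lambda\big(\Div w,\ \partial_tw+\Div\Sigma\big),\qquad\xi=G(U)-G(U^*).
\]
The operators $\zeta\cdot\nabla$ and $\partial_t+\bar u\cdot\nabla$ annihilate $\psi_\mu$, so all derivatives in $f$ fall on $\chi$. Hence $f$ is bounded and tends weakly to zero, and $\|Jf\|_{L^q}\to0$. As the kernel $J$ is positive, $|J\xi|\le\beta J|w|$. The weak limit of $|w|$ is at most $CM\ep_1$. Thus $\limsup_\mu\|X\|_1\le CM\ep_1$ a.s.

\medskip\noindent{\bf Step 4: correction.} For large $\mu$ we apply Lemma~\ref{lem:cor} with $\nu=1$. It gives a stopping time $\tau'\le\tau_1$ with $\p(\tau'<\tau_1)\le2\ep$, and a continuous corrector with $|Z|+|S_Z|\le CC_\ep M\ep_1$. We let the two copies from Step 1 become
\[
\big(V+Z/\lambda,\ S_V+S_Z/\lambda+\ep\I\big)\qquad\text{and}\qquad\big(V+(0,w),\ S_V+\Sigma+\ep\I\big),
\]
the first one being the new component of index zero. If $\ep_1$ is small in terms of $M$ and $\ep$, this component has density at least $1/(2M)$ and satisfies Definition~\ref{def:sub}(a). So $U'=U^*+Z$ and $S'=S^*+S_Z+\lambda\ep\I$ form a subsolution on $[0,\tau')$.

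We have $\vr\ge1/(2M)$ and, for large $\mu$, $\int e(U^*)\le C$. For small $\ep_1$ it follows that $|\vr'-\vr|\le\ep\vr$ and $|z|^2/\vr\le\ep^2$. Lemma~\ref{lem:h}(a) then gives $\int|F(U')-F(U^*)|\le C\ep$. The bound on $\cE'-\cE$ follows from the second formula for $\cE$. The last two bounds follow from \eqref{gain} and \eqref{lim}.
\end{proof}

\subsection{Passage to the limit}

Let $p,\delta>0$. Take $L$ and a subsolution from Proposition~\ref{prop:sub}, with a small $\ep$ to be fixed below. We add $c\I$ to its stress, where $c\in[0,\ep]$ is arbitrary, and call the result $(U^0,S^0,\tau^0)$. Let $\vartheta=1-\frac1{8d}$ and $0<\ep'\le\ep$. Applying Proposition~\ref{prop:step} repeatedly with the accuracies $\ep'\vartheta^i$, we obtain subsolutions $(U^i,S^i,\tau^i)$ with
\[
D^i\le C\ep\,\vartheta^i,\qquad|\cE^i-\cE^0|\le C\ep' .
\]
The stopping time $\tau=\inf_i\tau^i$ satisfies $\p(\tau<T)\le p+C\ep$.

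On $\{t<\tau\}$ the quotients $\vr^i/\vr^0$ converge uniformly, and $m^i/\sqrt{\vr^0}$ converges in $L^2$ with respect to $(\omega,t,x)$. The limit $U=(\vr,m)$ satisfies
\begin{equation}\label{close}
|\vr-\vr^0|\le C\ep\vr^0,\qquad\E\int_0^\tau\!\!\int\frac{|m-m^0|^2}{\vr^0}\,\D t\le C\ep .
\end{equation}
Hence $F(U^i)\to F(U)$ in $L^1$, and also $S^i\to F(U)$ in $L^1$ because $D^i\to0$. The mass is bounded, so the Cauchy--Schwarz inequality gives
\[
\E\int_0^\tau\|G(U^i)-G(U)\|^2_{L^1(\ell^2)}\,\D t\to0 .
\]
Therefore \eqref{weak} holds for a.e.\ $(\omega,t)$ with $t<\tau$, and for such $(\omega,t)$
\begin{equation}\label{en}
\Big|\int e(U(t))-\cE^0(t)\Big|\le C\ep' .
\end{equation}
The right-hand side of \eqref{weak} is an adapted process, continuous in a negative Sobolev space, and the energy is bounded. It thus defines a weakly continuous version of $U$ on $[0,\tau]$, which is a weak solution there. Its density is bounded away from zero.

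By \eqref{close} and Lemma~\ref{lem:h}(a) with $s=\sqrt\ep$, we have $\E\int_0^\tau\!\int|h(U)-h(U^0)|\,\D t\le CL\sqrt\ep$. The spatial integral is at most $CL$. So \eqref{bdg} gives
\[
\E\sup_{t\le\tau}\big|\mathcal I[U]-\mathcal I[U^0]\big|^2\le CL^2\sqrt\ep .
\]
We stop when this difference reaches $\delta/2$. Recall that $L$ does not depend on $\ep$. For small $\ep$ we therefore have $\p(\tau<T)\le2p$ and, by \eqref{en} and Proposition~\ref{prop:sub},
\[
\int e(U(t))\le\int e(U_0)+\mathcal I[U](t)+\delta\qquad\text{for a.e.\ }t<\tau .
\]
Weak lower semicontinuity extends this to all $t\le\tau$. Since the mass is conserved, \eqref{EI} holds on $[0,\tau]$.

\subsection{Continuation and non-uniqueness}

The final value $U(\tau)$ is $\mf_\tau$-measurable and again satisfies \eqref{data}. We can therefore repeat the construction with the filtration $(\mf_{\tau+t})$ and the Wiener process $W(\tau+\cdot)-W(\tau)$. In the $i$-th round we take $T=1$, failure probability at most $4^{-i}$, and $2^{-i}\delta$ in place of $\delta$. By the Borel--Cantelli lemma, almost surely all but finitely many rounds have length one. The concatenation is a weak solution on $[0,\infty)$. Adding the energy inequalities of the rounds gives \eqref{EI}.

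In the first round, keep the subsolution from Proposition~\ref{prop:sub} fixed and take any finite set of values $c\in[0,\ep]$. Choose $\ep'$ much smaller than their mutual distances. Adding $c\I$ raises $\cE^0$ by $cd/2$. By \eqref{en}, any two of the resulting solutions have different energies for a.e.\ $t<1$, with probability at least $\frac12$. So there are infinitely many solutions. \qed

\section{Proof of Theorem~\ref{thm:mv}}\label{proof2}

Let $U^i$ be a solution from Theorem~\ref{thm:weak} with the datum $U_0^i=U_0+(1/i,0)$ and with $\delta=1/i$. Then
\[
\int E(U^i)\le\cE_i:=\int E(U^i_0)+\frac1i+\mathcal I[U^i].
\]
We apply \eqref{gron} to $\cE_i+\int\vr^i_0$ and find that $\E\sup_{t\le T}\cE_i^p$ is bounded for every $T$.

We work on $\Omega\times(0,T)$ with the countably generated sub-$\sigma$-algebra of the progressive one that the $U^i$ generate. A diagonal argument treats all $T$ at once. The sequences $U^i$ and $G(U^i)$ are bounded in $L^{2\gamma/(\gamma+1)}(\Omega\times(0,T)\times\T)$. By the fundamental theorem on Young measures \cite{Ba}, a subsequence generates a progressively measurable Young measure $\cV$ on this space. That is, $g(\cdot,U^i)\rightharpoonup\langle\cV;g\rangle$ in $L^1$ for every Carath\'eodory function $g$ such that $g(\cdot,U^i)$ is uniformly integrable. By lower semicontinuity of $E$, the measure $\cV$ is carried by the set of states.

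Passing to a further subsequence, we have $\int h(U^i)\rightharpoonup a$ in $L^2(\Omega\times(0,T);\R\times\ell^2)$. We also have $F(U^i)\to\overline F$ and $E(U^i)\to\overline E$ weakly-$*$ in the dual of $L^2(\Omega\times(0,T);C(\T))$. The It\^o integral is a bounded linear operator, hence weakly continuous. Therefore
\[
\cE_i\rightharpoonup\cE=\int E(U_0)+\int_0^\cdot a\,\D\bW,\qquad\overline E(\T)\le\cE ,
\]
and the moment bound passes to $\cE$ by lower semicontinuity. For the same reason we can pass to the limit in \eqref{weak}. This gives Definition~\ref{def:mv}(a) with $\mu_m=\overline F-\langle\cV;F\rangle$. The right-hand side of the limit equation provides the weakly continuous version.

It remains to check Definition~\ref{def:mv}(b). Let $\chi\in C_c(\{\vr>0\})$ take values in $[0,1]$. The functions $\chi F$, $\chi h$ and $\chi e$ are bounded Carath\'eodory functions, and $(1-\chi)(|F|+|h|)\le C(1-\chi)e$. Since $\vr^i\rightharpoonup\langle\cV;\vr\rangle$, we obtain
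\[
\big|\overline F-\langle\cV;\chi F\rangle\big|(\T)+\Big|a-\int\langle\cV;\chi h\rangle\Big|\le C\Big(\cE+\int\langle\cV;\vr-\chi e\rangle\Big).
\]
We let $\chi$ increase to $1$ on $\{\vr>0\}$. The right-hand side tends to $C\mathcal D$, and the theorem is proved. \qed

\end{document}
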